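\documentclass[a4paper,aps,prl,twocolumn]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,dsfont}
\usepackage{hyperref}

\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\braket}[2]{\ensuremath{\langle #1|#2\rangle}}
\newcommand{\ketbra}[1]{\ensuremath{|#1\rangle\!\langle #1|}}
\newcommand{\id}{\ensuremath{\mathds{1}}}
\newcommand{\qed}{\ensuremath{\hfill\Box}}
\begin{document}

\title{Kochen-Specker sets in dimension $d$ need at least $3d+3$ vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Kochen-Specker theorem rules out noncontextual value assignments by
means of finite sets of vectors. Every such set has at least $18$ vectors,
but the dependence of the minimal size on the dimension $d$ is not known:
the best constructions use about $7d/2$ vectors, while the best general
lower bound is $\lfloor 3d/2\rfloor+11$. We prove that at least $3d+3$
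vectors are needed. The bound is attained for $d=6$, it is new for every
$d\geq7$, and for $d\geq 6$ its proof involves no computer search. The main
tool is a sharp inequality for the sum of all probabilities in a
Greenberger-Horne-Zeilinger-type (GHZ-type) proof. It implies that a
Kochen-Specker set with $M$ complete contexts has at least $3dM/(M-1)$
vectors, which is optimal for $M=7$ whenever $d$ is a multiple of six. We
also raise the lower bound in dimension five from $19$ to $20$.
\end{abstract}

\maketitle

{\it Introduction.---}
Kochen and Specker (KS) showed that the outcomes of ideal quantum
measurements cannot be fixed in advance independently of the measurement
context~\cite{KS}. The finite sets of vectors which demonstrate this are
called KS sets. They are used in tests of contextuality~\cite{review}, in
nonlocal games with perfect quantum strategies~\cite{TC} and in zero-error
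communication~\cite{Cubitt}. A basic quantity is therefore the smallest
number $m_d$ of vectors in a KS set in $\mathbb{C}^d$, for $d\geq3$.

Cabello, Estebaranz and Garc\'{i}a-Alcaine found a set of $18$ vectors in
dimension four~\cite{CEG}, and Peres conjectured that no smaller one
exists~\cite{Peres}. Xu, Chen and G\"uhne~\cite{XCG} proved this for
$d\geq5$ and referred to earlier searches for $d=3,4$. They converted a KS
set into a Greenberger-Horne-Zeilinger-type (GHZ-type) proof by taking one
of its vectors as the state, and showed by an exhaustive computation that
such a proof has at least ten events. For large $d$ their argument gives
$m_d\geq d+12$. Recently, Bu, Wu and Xu~\cite{BWX} classified the ten-event
proofs. They settled the complex case of $m_4=18$ and obtained $m_5\geq19$
and $m_6=21$. They also proved $m_3\geq25$, following the searches in
Refs.~\cite{KPS,LBG,LG}. Using a theorem on independent sets that meet all
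maximum cliques~\cite{CEK}, they arrived at
\begin{equation}
m_d\geq\lfloor 3d/2\rfloor+11 ,
\label{eq:old}
\end{equation}
which is, to our knowledge, the best bound so far for $d\geq7$.

The known constructions are much larger than this. The most economical
ones in high dimensions are built from the $21$ vectors in $\mathbb{C}^6$
of Lison\v{e}k, Badzi\c{a}g, Portillo and Cabello (LBPC)~\cite{LBPC}.
Refining the direct sum of Zimba and Penrose~\cite{ZP} and other methods,
Waegell and Aravind obtained from them $m_d\leq 7d/2+O(1)$~\cite{WA}.

In this paper we prove that $m_d\geq3d+3$. This doubles the slope in
Eq.~\eqref{eq:old} and reduces the asymptotic ratio of the upper to the
lower bound from $7/3$ to $7/6$, see Table~\ref{tab}. We use the conversion
of Ref.~\cite{XCG}, but we bound the sum of the probabilities in the
resulting GHZ-type proof rather than the number of its events. The
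advantage is that these sums are additive: when the state runs through a
basis, they add up to the number of vectors outside the basis. The method
also gives a trade-off between vectors and contexts, which is attained in
infinitely many dimensions. A separate argument shows that $m_5\geq20$.

\begin{table}[b]
\centering
\begin{tabular}{l|cccccccc|c}
\hline\hline
$d$ & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & slope\\
\hline
Lower bound~\cite{BWX} & 19 & 21 & 21 & 23 & 24 & 26 & 27 & 29 & $3/2$\\
This work & 20 & 21 & 24 & 27 & 30 & 33 & 36 & 39 & $3$\\
Upper bound & 29 & 21 & 32 & 34 & 39 & 39 & 40 & 42 & $7/2$\\
\hline\hline
\end{tabular}
\caption{Bounds on the minimal size $m_d$ of a KS set. The upper bounds are
the constructions listed in Ref.~\cite{WA}. The last column gives the
coefficient of $d$ for large $d$.}
\label{tab}
\end{table}

{\it Kochen-Specker sets and their contexts.---}
Let $V$ be a finite set of unit vectors in $\mathbb{C}^d$, no two of them
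proportional. Each vector represents an event, and two events are {\it
exclusive} if the vectors are orthogonal. A {\it context} is a set of
pairwise exclusive events. It is {\it complete} if it is a basis of
$\mathbb{C}^d$.

A noncontextual assignment gives the value $1$ to exactly one vector of
each complete context and never to two orthogonal vectors. We describe it
by the set of vectors with value $1$. Accordingly, a {\it transversal} of a
family of contexts is a set of pairwise non-exclusive events that meets
every context of the family. It then meets each of them exactly once. A
family without a transversal is called {\it contradictory}, and it is {\it
minimal} if no proper subfamily is contradictory. The set $V$ is a {\it KS
set} if its complete contexts form a contradictory family. This is the
definition used in Refs.~\cite{XCG,BWX}. Some authors impose exclusivity
only within complete contexts. Their KS sets are also KS sets in the
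present sense, so our bounds apply to them as well.

The LBPC set will serve as an example. Its vectors $\ket{ij}$ are labelled
by the $21$ pairs from $\{1,\dots,7\}$, and the six vectors whose label
contains $i$ form a complete context $C_i$. A transversal would divide
seven indices into pairs, so $C_1,\dots,C_7$ are contradictory.

{\it GHZ-type proofs from KS sets.---}
Consider a finite set $E$ of events with an exclusivity relation and
probabilities $p_v\geq0$, and write $p(X)=\sum_{v\in X}p_v$. The contexts
$D_1,\dots,D_K\subseteq E$ form a {\it GHZ-type proof} if
\\
(a) $p(X)\leq1$ for every context $X\subseteq E$,
\\
(b) $p(D_j)=1$ for $j=1,\dots,K$,
\\
(c) $D_1,\dots,D_K$ have no transversal.
\\
Condition (a) is the exclusivity principle, which quantum probabilities
always obey~\cite{CSW}. By (c), a noncontextual model that reproduces $K-1$
of the equations in (b) gives probability $0$ to the remaining context. The
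$D_j$ need not be distinct. No event can lie in all of them, so $K\geq2$.
We call $w=p(E)$ the {\it weight} of the proof.

Now let $C_1,\dots,C_M$ be a contradictory family of complete contexts with
union $V$. As in Refs.~\cite{CEG,XCG}, we take a vector $a\in V$ as the
state and keep the events
\begin{equation}
V_a=\{v\in V\setminus\{a\}:\braket{a}{v}\neq0\},\quad
p_v=|\braket{a}{v}|^2 .
\label{eq:Va}
\end{equation}
Each $C_j$ that does not contain $a$ leaves a context $D_j=C_j\cap V_a$
with $p(D_j)=1$. If these had a transversal, adding $a$ to it would give a
transversal of $C_1,\dots,C_M$. So we obtain a GHZ-type proof with
$K=M-\mu_a$ contexts, where $\mu_a$ is the number of $C_j$ containing $a$.
We denote its weight by $w_a$. In the LBPC set, the state $\ket{12}$ leaves
five contexts and ten events of probability $1/4$, so the weight is $5/2$.

{\it The weight of a GHZ-type proof.---}
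The following inequality shows that the value $5/2$ is the smallest
possible for five contexts.

{\bf Lemma 1.}
{\it A GHZ-type proof with $K$ contexts has weight}
\begin{equation}
w\geq\frac{2K}{K-1}.
\label{eq:weight}
\end{equation}

The idea is to distribute the weight over pairs of non-exclusive events.
If $w$ were too close to $2$, one of these pairs would be a transversal.
The first step below is a weighted variant of the argument behind Hajnal's
lemma on maximum cliques~\cite{Hajnal}, and the second is a standard
reduction from matching theory~\cite{Tutte}.

{\it Proof.}
Call two events {\it partners} if they are distinct and not exclusive. For
$A\subseteq E$, let $\Gamma(A)$ be the set of events that have a partner in
$A$. We claim that
\begin{equation}
p(\Gamma(A))\geq p(A)\quad\text{for all }A\subseteq E .
\label{eq:hall}
\end{equation}

First, we prove this for a context $X$. Put $X_0=X$ and, for
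$j=1,\dots,K$,
\begin{equation}
X_j=X_{j-1}\cap D_j,\qquad Y_j=D_j\cap\Gamma(X_{j-1}).
\end{equation}
No event of $D_j\setminus Y_j$ has a partner in $X_{j-1}$. Hence the two
disjoint sets $X_{j-1}\setminus D_j$ and $D_j\setminus Y_j$ together form a
context. Conditions (a) and (b) give
$p(X_{j-1})-p(X_j)+1-p(Y_j)\leq1$, that is,
\begin{equation}
p(Y_j)\geq p(X_{j-1})-p(X_j).
\label{eq:step}
\end{equation}
For $i<j$ we have $X_{j-1}\subseteq D_i$, so no event of $D_i$ has a
partner in $X_{j-1}$. Thus $Y_j$ is disjoint from $D_i$, and in particular
from $Y_i$. So the $Y_j$ are disjoint subsets of $\Gamma(X)$. Since
$X_K=\emptyset$ by (c), the sum of Eq.~\eqref{eq:step} over $j$ gives
$p(\Gamma(X))\geq p(X)$.

Second, let $A$ be arbitrary and put $X=A\setminus\Gamma(A)$. The events of
$X$ have no partner in $A$, so $X$ is a context and $\Gamma(X)$ is disjoint
from $A$. The set $\Gamma(A)$ contains both $A\setminus X$ and $\Gamma(X)$.
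Hence $p(\Gamma(A))\geq p(A\setminus X)+p(X)$, which is
Eq.~\eqref{eq:hall}.

Third, we use the weighted form of Hall's theorem~\cite{Gale}. Suppose that
the two sides of a finite bipartite graph carry nonnegative vertex weights
with the same total, and that each subset of one side has a neighbourhood
of at least its own weight. Then there are nonnegative edge weights whose
sum at each vertex is the weight of that vertex. We apply this to two
copies of $E$, with partners joined by an edge. By Eq.~\eqref{eq:hall},
there are numbers $q_{uv}\geq0$ on the ordered pairs of partners such that
\begin{equation}
\sum_v q_{uv}=p_u,\qquad\sum_u q_{uv}=p_v .
\end{equation}
Their total is $w$. Two partners never lie in the same context, so the
pairs that meet $D_j$ carry the weight $2p(D_j)=2$, and those that miss
$D_j$ carry $w-2$. By (c), every pair misses some $D_j$. Therefore
$w\leq K(w-2)$, which is Eq.~\eqref{eq:weight}.
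\qed

Although the proof uses only the exclusivity principle, quantum mechanics
attains Eq.~\eqref{eq:weight} for every odd $K\geq5$, see
Appendix~\ref{app:sharp}.

{\it A trade-off between vectors and contexts.---}
We now apply Lemma 1 to all vectors of a KS set at once.

{\bf Theorem 1.}
{\it If $M$ complete contexts in $\mathbb{C}^d$ are contradictory, then the
number $n$ of vectors in their union obeys}
\begin{equation}
n\geq\frac{3M}{M-1}\,d .
\label{eq:trade}
\end{equation}

{\it Proof.}
Let $V$ be the union. For each $a\in V$ we have $M-\mu_a\geq2$, and Lemma 1
gives
\begin{equation}
w_a\geq f(\mu_a),\qquad f(x)=2+\frac{2}{M-1-x}.
\label{eq:f}
\end{equation}
Since every $C_j$ is an orthonormal basis,
\begin{equation}
\sum_{a\in C_j}w_a=\sum_{v\in V}\sum_{a\in C_j}|\braket{a}{v}|^2-d=n-d .
\label{eq:sum}
\end{equation}
Choose one of the $M$ contexts at random and then a random vector $a$ in
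it, so that $a$ has probability $\mu_a/(Md)$. By Eq.~\eqref{eq:sum}, the
mean of $w_a$ is $(n-d)/d$. By the Cauchy-Schwarz inequality and
$\sum_a\mu_a=Md$, the mean of $\mu_a$ is
\begin{equation}
\bar\mu=\frac{1}{Md}\sum_{a\in V}\mu_a^2\geq\frac{Md}{n}.
\label{eq:cs}
\end{equation}
The function $f$ is convex and strictly increasing for $x<M-1$. So
Eq.~\eqref{eq:f} and Jensen's inequality give
\begin{equation}
\frac{n-d}{d}\geq f(\bar\mu)\geq f\Big(\frac{Md}{n}\Big).
\label{eq:jensen}
\end{equation}
With $k=n-3d$, this says that $k(M-1-Md/n)\geq2d$. Adding $k$ to both sides
gives $kM(n-d)/n\geq n-d$. Since $n>d$, we get
\begin{equation}
kM\geq n ,
\label{eq:kM}
\end{equation}
which is Eq.~\eqref{eq:trade}.
\qed

Together with $n\leq Md$, Theorem 1 gives $M\geq4$, which includes the
Lemma of Ref.~\cite{XCG}. For $M\leq7$ it gives $n\geq7d/2$, and this is
attained by the sets of Ref.~\cite{WA}. To see this, place $\ell$ copies of
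the LBPC set in orthogonal subspaces of $\mathbb{C}^{6\ell}$, and let $C_i$
be the union of their $i$th contexts. Pairwise non-orthogonal vectors lie
in a single copy, so there is no transversal. This proves the following.

{\bf Corollary.}
{\it If $d$ is a multiple of six, the minimal size of a KS set in
$\mathbb{C}^d$ whose contradiction needs at most seven complete contexts is
exactly $7d/2$.}

{\it The bound for arbitrary KS sets.---}
Theorem 1 already shows that $m_d>3d$. By Eq.~\eqref{eq:kM}, a set with
only slightly more than $3d$ vectors needs many contexts. Each further
context, however, imposes a linear relation on the projectors, and the
number of such relations is limited. Call a set of vectors {\it connected}
if it cannot be split into two nonempty, mutually orthogonal parts.

{\bf Lemma 2.}
{\it Consider a minimal contradictory family of $M$ complete contexts in
$\mathbb{C}^d$. If its union is connected and has $n$ vectors, then
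$M\leq n-2d+2$.}

The proof is given in Appendix~\ref{app:rank}. We can now derive the main
result.

{\bf Theorem 2.}
{\it Every KS set in $\mathbb{C}^d$ has at least $3d+3$ vectors.}

{\it Proof.}
We first show, by induction on $d$, that a KS set has $n\geq3d+2$ vectors
and that equality requires $d\leq5$. For $d=1$ there is no KS set. In
general, we may discard vectors until $V$ is the union of a minimal
contradictory family $C_1,\dots,C_M$.

Suppose that $V$ splits into nonempty orthogonal parts $V_1$ and $V_2$.
Their spans have dimensions $d_1+d_2=d$, and each $C_j\cap V_i$ is a basis
of the span of $V_i$. A transversal of these bases within $V_i$ would be a
transversal of $C_1,\dots,C_M$. So both parts are KS sets in their spans,
and the induction hypothesis gives $n\geq3d+4$.

Suppose now that $V$ is connected, and let $k=n-3d$. Equation~\eqref{eq:kM}
shows that $k\geq1$, and together with Lemma 2 it gives
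\begin{equation}
3d+k\leq kM\leq k(d+k+2).
\label{eq:final}
\end{equation}
For $k=1$ this requires $d\leq1$, which is excluded. For $k=2$ it requires
$d\leq6$. In the borderline case $d=6$ it forces $n=20$ and $M=10$, and a
short argument in Appendix~\ref{app:six} rules this out. This completes the
induction and proves the Theorem for $d\geq6$.

For $d\leq5$ we have $3d+3\leq18$, and the claim follows from the known
bound $m_d\geq18$~\cite{XCG,BWX}.
\qed

The LBPC set attains the bound, so the constant $3$ cannot be raised for
all $d$ simultaneously. The result $m_6=21$ of Ref.~\cite{BWX}, and the
Peres conjecture for all $d\geq6$, thereby obtain proofs that do not depend
on any enumeration.

Theorem 2 also applies to KS sets of projectors of arbitrary rank: their
ranks add up to at least $3d+3$. Indeed, choose an orthonormal basis in the
range of each projector. An assignment for these vectors would give an
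assignment for the projectors, by adding the values within each chosen
basis. So the vectors form a KS set.

In dimension five, Theorem 2 is weaker than the bound $19$ of
Ref.~\cite{BWX}. In Appendix~\ref{app:five} we combine the
computer-assisted results of that work with an analysis of how complete
contexts can intersect, and obtain the following.

{\bf Theorem 3.}
{\it Every KS set in $\mathbb{C}^5$ has at least $20$ vectors.}

{\it Conclusion and Discussion.---}
We have bounded the total probability in a GHZ-type proof and deduced that
a KS set in dimension $d$ has at least $3d+3$ vectors. With Theorem 3, this
improves the lower bound in every dimension in which $m_d$ is unknown,
except for $d=3$.

We have not determined the asymptotic value of $m_d/d$, which lies between
$3$ and $7/2$. By Theorem 1, a set with fewer than $7d/2$ vectors needs at
least eight contexts, and the ratio can approach $3$ only if the number of
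contexts diverges. On the other hand, Appendix~\ref{app:sharp} shows that
quantum GHZ-type proofs can have weights arbitrarily close to $2$. A proof
of a larger slope along the present lines would therefore have to use that
the GHZ-type proofs for different states come from one common set of
vectors. A concrete test case is $d=12$, where now $39\leq m_{12}\leq42$.

\appendix

\section{Proof of Lemma 2}
\label{app:rank}

In this section we bound the number of contexts by counting linear
relations among the projectors $P_v=\ketbra{v}$.

{\bf Lemma 2.}
{\it Consider a minimal contradictory family of $M$ complete contexts in
$\mathbb{C}^d$. If its union is connected and has $n$ vectors, then
$M\leq n-2d+2$.}

{\it Proof.}
For any nonempty family of complete contexts with union $V$, let
$\mathcal{S}$ be the real span of $\{P_v:v\in V\}$. Let $r$ be the number
of connected components of the graph on $V$ in which non-orthogonal vectors
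are adjacent. We first show that
\begin{equation}
\dim\mathcal{S}\geq2d-r .
\label{eq:dim}
\end{equation}
This is an analogue of Kneser's theorem for products of linear
codes~\cite{MZ}. We give a direct proof by induction on the number of
contexts. For one context, $\dim\mathcal{S}=r=d$.

Suppose that Eq.~\eqref{eq:dim} holds for some family, and add a complete
context $C$. The old components span mutually orthogonal subspaces, with
projectors $\Pi_1,\dots,\Pi_r$ that sum to $\id$. Every element of
$\mathcal{S}$ commutes with every $\Pi_i$. Let $\mathcal{A}$ be the real
span of $\{P_c:c\in C\}$, an algebra isomorphic to $\mathbb{R}^d$. Its
elements that commute with all $\Pi_i$ form a unital subalgebra
$\mathcal{B}$. Hence there is a partition $C=B_1\cup\dots\cup B_t$ such
that $\mathcal{B}$ is spanned by the projectors $Q_l=\sum_{c\in B_l}P_c$.
Since $\mathcal{S}\cap\mathcal{A}\subseteq\mathcal{B}$,
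\begin{equation}
\dim(\mathcal{S}+\mathcal{A})\geq\dim\mathcal{S}+d-t .
\end{equation}
For fixed $l$, the operators $Q_l\Pi_i$ are mutually orthogonal projectors
whose sum $Q_l$ has rank $|B_l|$. So at most $|B_l|$ of them are nonzero,
and the vectors of $B_l$ are orthogonal to all but at most $|B_l|$ of the
old components. They are also orthogonal to the other vectors of $C$.
Adding $B_l$ therefore lowers the number of components by at most
$|B_l|-1$, and adding all of $C$ lowers it by at most $d-t$. This proves
Eq.~\eqref{eq:dim} for the enlarged family.

Now let $C_1,\dots,C_M$ be the family in the Lemma. By minimality, for each
$j$ there is a transversal $I_j$ of the contexts other than $C_j$, and it
must miss $C_j$. The matrix $|I_j\cap C_i|=1-\delta_{ij}$ is invertible, as
$M\geq2$. It follows that the indicator vectors
$\chi_1,\dots,\chi_M\in\mathbb{R}^V$ of the contexts are linearly
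independent. The linear map
\begin{equation}
\mathbb{R}^V\to\mathcal{S},\qquad x\mapsto\sum_{v\in V}x_vP_v ,
\end{equation}
is onto and sends every $\chi_j$ to $\id$. Its kernel contains the $M-1$
independent vectors $\chi_j-\chi_1$ with $j\geq2$. Using
Eq.~\eqref{eq:dim} with $r=1$, we find
$M-1\leq n-\dim\mathcal{S}\leq n-2d+1$.
\qed

\section{The borderline case in dimension six}
\label{app:six}

Here we complete the proof of Theorem 2 by showing that no contradictory
family has $d=6$, $n=20$ and $M=10$.

For these values, both ends of Eq.~\eqref{eq:jensen} equal $7/3$. As $f$ is
strictly increasing, Eq.~\eqref{eq:cs} is an equality, so $\mu_v=3$ for
every vector $v$. Label $v$ by the triple $S_v=\{j:v\in C_j\}$. Distinct
non-orthogonal vectors have disjoint labels.

Fix a vector $a$. The set $V_a$ of Eq.~\eqref{eq:Va} is nonempty, and its
labels are triples in the seven-element set
$\Omega=\{1,\dots,10\}\setminus S_a$. Take $b\in V_a$ and let
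$R=\Omega\setminus S_b$, so that $|R|=4$. For $j\in R$, the context $C_j$
contains neither $a$ nor $b$, and
\begin{equation}
\braket{a}{b}=\sum_{c\in C_j}\braket{a}{c}\braket{c}{b}.
\label{eq:resolve}
\end{equation}
A term can be nonzero only if $S_c\subseteq R$. For $i\in R$, let $z_i$ be
the sum of $\braket{a}{c}\braket{c}{b}$ over all $c$ with
$S_c=R\setminus\{i\}$. Then Eq.~\eqref{eq:resolve} says that
$\sum_{i\neq j}z_i=\braket{a}{b}$ for each of the four $j\in R$. The only
solution is $z_i=\braket{a}{b}/3\neq0$. Hence every triple in $R$ is the
label of a vector in $V_a$.

So, if a triple occurs as a label in $V_a$, every triple of $\Omega$
disjoint from it occurs as well. Two triples of $\Omega$ that share two
elements are both disjoint from the complement of their union, which is
again a triple. Thus one of them occurs if the other does. By exchanging
one element at a time, all $\binom73=35$ triples occur. This is impossible
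with $20$ vectors.
\qed

\section{Dimension five}
\label{app:five}

The {\it degree} of a vector is the number of vectors in the set that are
orthogonal to it. We use three computer-assisted results.
\\
(i) A KS set in $\mathbb{C}^5$ has at least $19$ vectors
(Ref.~\cite{BWX}, Appendix D).
\\
(ii) For every vector $a$ of a KS set, $|V_a|\geq10$ (Ref.~\cite{XCG}, see
also Lemma 4 of Ref.~\cite{BWX}).
\\
(iii) If $|V_a|=10$ and $d\leq5$, then the contexts $C_j\cap V_a$ include
either a context of four vectors whose span contains $V_a$, or five
contexts of three vectors such that the joint span of any two contains
$V_a$. These are the cases $H_3$ and $H_4$ of Ref.~\cite{BWX}, see
Proposition 1 and the proof of Theorem 4 there.

{\bf Theorem 3.}
{\it Every KS set in $\mathbb{C}^5$ has at least $20$ vectors.}

{\it Proof.}
By (i), it suffices to exclude a KS set $V$ with $19$ vectors, and no
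proper subset of $V$ is a KS set. In particular, every vector lies in a
complete context, since otherwise it could be deleted.

We first recall the argument of Ref.~\cite{BWX} that all degrees are at
most seven. By (ii) they are at most eight. If $a$ has degree eight, then
(iii) applies. In the first case, the vector completing the four-element
context is orthogonal to all of $V_a$. In the second case, each of the five
contexts is completed by two of the eight vectors orthogonal to $a$, so one
of these is used twice and is orthogonal to all of $V_a$. Either way some
degree is at least ten, a contradiction.

It remains to exclude the case where all degrees are at most seven. From
now on, all contexts are complete. The contexts through a given vector
contain at most eight vectors in total. Moreover, four vectors of a context
determine the fifth. So two distinct contexts that intersect share two or
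three vectors.

{\it Step 1: No vector lies in three contexts.}
Suppose that three distinct contexts have $c\geq1$ common vectors. Let $Y$
be the set of vectors lying in at least two of them, and $y=|Y|$. These
vectors are mutually orthogonal, so $y\leq5$. The union has $15-y-c\leq8$
elements. The sizes of the three pairwise intersections add up to
$y+2c\leq9$. These inequalities force $c=2$ and $y=5$, with all pairwise
intersections of size three. But then $Y$ is a basis that shares exactly
four vectors with each of the three contexts, which is impossible.

It follows that each context intersects at most two others. The graph whose
vertices are the contexts, and whose edges join intersecting contexts,
thus consists of paths and cycles. We call the set of vectors in one of its
components a {\it cluster}. The clusters partition $V$.

{\it Step 2: The contexts of a cluster cannot be divided into pairs that
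each share exactly two vectors.}
Suppose they can, and choose a common vector from each pair. It is
orthogonal to the seven other vectors of that pair of contexts, hence to no
further vector of $V$. By Step 1, the chosen vectors are then pairwise
non-orthogonal, and they are non-orthogonal to every vector outside the
cluster. The vectors outside the cluster do not form a KS set, so their
contexts have a transversal. Adding the chosen vectors gives a transversal
for $V$, a contradiction.

{\it Step 3: Every cluster has $5$, $7$, $11$, $15$ or $17$ vectors.}
One context has five vectors. A cluster of two contexts has seven vectors,
by Step 2. Next, suppose that a context $C$ meets two others, $C'$ and
$C''$, in sets $X$ and $Z$ that are not both of size two. As $X$ and $Z$
are disjoint, we may assume $|X|=2$ and $|Z|=3$, so $C=X\cup Z$. Then
$C'\setminus X$ spans the same space as $Z$, and $C''\setminus Z$ spans the
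same space as $X$. So
\begin{equation}
C'''=(C'\setminus X)\cup(C''\setminus Z)
\end{equation}
is a fourth context, disjoint from $C$. The four contexts form a cycle and
hence a whole cluster. The pairs $C,C'$ and $C'',C'''$ each share two
vectors, contrary to Step 2.

Therefore, in a cluster of $\ell\geq3$ contexts, all nonempty intersections
have size two, and $\ell$ is odd by Step 2. A path then has $3\ell+2$
vectors, which leaves $11$ and $17$. A cycle has $3\ell$ vectors. A cycle
with $\ell=3$ would contain six mutually orthogonal vectors, which leaves
$15$.

{\it Step 4: Construction of a transversal.}
The only way to write $19$ as a sum of these sizes is $7+7+5$. Take $u$
among the three common vectors of the two contexts in the first cluster. It
is orthogonal to six vectors of its own cluster and so to at most one
other. Thus one of the three common vectors of the second cluster, say $v$,
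has $\braket{u}{v}\neq0$. The third cluster is a basis, so it contains a
vector $z$ with $\braket{u}{z}\braket{z}{v}\neq0$, as in the Lemma of
Ref.~\cite{XCG}. Then $\{u,v,z\}$ is a transversal of all five contexts,
and $V$ is not a KS set.
\qed

\section{Optimality of Lemma 1}
\label{app:sharp}

Finally, we give quantum GHZ-type proofs that attain
Eq.~\eqref{eq:weight} for $K=2t+1$ with $t\geq2$. For $t=2$ this is the
known ten-event configuration contained in the LBPC set~\cite{twin,LBPC}.

The events are the $t$-element subsets $S$ of $\{1,\dots,K\}$. Let
$A_{ST}=1$ if $S$ and $T$ are disjoint, and $A_{ST}=0$ otherwise. This is
the adjacency matrix of a Kneser graph, and its smallest eigenvalue is
$-t$~\cite{Lovasz}. With $p=1/\binom{2t}{t-1}$, the matrix $p(\id+A/t)$ is
therefore the Gram matrix of some vectors $\ket{u_S}$. Two different ones
are orthogonal exactly if their labels intersect, so the sets
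$D_j=\{S:j\in S\}$ are contexts.

Put $\ket{\psi_j}=\sum_{S\in D_j}\ket{u_S}$, which is a unit vector. If
$j\in S$, then $\braket{u_S}{\psi_j}=p$. If $j\notin S$, then $S$ is
disjoint from exactly $t$ members of $D_j$, and again
$\braket{u_S}{\psi_j}=p$. Since the $\ket{\psi_j}$ lie in the span of the
$\ket{u_S}$, they all equal one state $\ket{\psi}$. In this state every
event has probability $|\braket{u_S}{\psi}|^2/\braket{u_S}{u_S}=p$, and
each $D_j$ has probability $1$.

At most two labels can be pairwise disjoint, and two labels cover only $2t$
of the $2t+1$ indices. So there is no transversal, and we have a GHZ-type
proof of weight
\begin{equation}
w=p\binom{2t+1}{t}=\frac{2t+1}{t}=\frac{2K}{K-1}.
\end{equation}

\end{document}
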